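\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The vortex equation and its heat flow]{The vortex equation and its heat flow on arbitrary compact affine manifolds}
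\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C07, 57N16, 58J35}

\keywords{Affine manifold, vortex equation, stability, heat flow, iterated logarithms}

\begin{abstract}
Let $M$ be a compact connected affine manifold, not necessarily special, with an arbitrary Riemannian metric. We prove that the vortex equation for a flat pair on $M$ is solvable exactly when the pair is polystable. For every flat pair, stable or not, we also determine the vortex heat flow up to a bounded factor: it is given by a finite product $\cdots e^{\Lambda_2\log\log t}e^{\Lambda_1\log t}e^{\Lambda_0t}$. The diagonal asymptotics known for gradient flows fail here, already on a special affine two--torus.
\end{abstract}

\maketitle

\section{Introduction}

A manifold $M$ is affine when its tangent bundle is given a connection $D$ without curvature or torsion. Let $g$ be a Riemannian metric on $M$, and let $h$ be a Hermitian metric on a flat complex vector bundle $E$ over $M$. In affine coordinates and a flat frame, the \emph{extended mean curvature} of $h$ is
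\[
K_h\,=\,-\frac14\sum_{i,j}g^{ij}\,\del_j(h^{-1}\del_ih)\,.
\]
Loftin \cite{Lo09} proved that polystability of $E$ is equivalent to the existence of a metric for which $K_h$ is a constant scalar. He assumed that $M$ is compact and \emph{special} (it has a parallel volume form), and that $g$ is an affine Gauduchon metric.

Now add a flat section $\phi$ of $E$ and a real number $\tau$. The $\tau$--vortex equation for the \emph{flat pair} $(E,\phi)$ is
\begin{equation}\label{vortex}
\Phi_h\,:=\,K_h+\frac12\,\phi\circ\phi^{*}-\frac\tau2\,\id_E\,=\,0\,.
\end{equation}
Its K\"ahler model is due to Bradlow \cite{Br91}. Under Loftin's two hypotheses, Biswas, Loftin and Stemmler \cite{BLS} showed that \eqref{vortex} is solvable precisely for polystable pairs, by adapting Garc\'ia-Prada's dimensional reduction \cite{GP94}. The later results for Higgs bundles \cite{SZZ} and quiver bundles \cite{ZZZ} allow noncompact manifolds, and \cite{ZZZ} gives approximate solutions in the semistable case, but both papers retain the two hypotheses. The first hypothesis excludes, for instance, the Hopf manifolds $(\RR^n\setminus\{0\})/2^{\ZZ}$. The second cannot be arranged by rescaling $g$, because \eqref{vortex} is not conformally invariant.

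We remove both hypotheses. Degrees are defined using the invariant measure of the operator $g^{ij}\del_i\del_j$, and the result is the following (see Theorem \ref{correspondence}).

\begin{theorem}\label{intro1}
Let $M$ be a compact connected affine manifold with any Riemannian metric. A flat pair $(E,\phi)$ on $M$ admits a solution of the $\tau$--vortex equation if and only if it is $\frac\tau2$--polystable. The solution is unique up to automorphisms of the pair.
\end{theorem}

Our main concern is what happens for the remaining pairs. The heat flow
\begin{equation}\label{flow}
h_t^{-1}\dot h_t\,=\,-2\,\Phi_{h_t}
\end{equation}
then leaves every bounded set of metrics, and one wants to know how. For quiver representations and for holomorphic bundles on curves, Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP1,HKKP2} found that the metric is asymptotically diagonal, with entries involving iterated logarithms. Lam \cite{La26} proved their conjecture for the Hermitian--Yang--Mills flow on semistable bundles over K\"ahler manifolds, as well as a conjecture of Ib\'a\~nez N\'u\~nez \cite{IN} on moment map flows. All these flows are gradient flows. The flow \eqref{flow} has in general an additional drift term, given by a vector field $X$ determined by $D$ and $g$, and this changes the answer.

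Put $\log_0t=t$ and $\log_{j+1}t=\log(\log_jt)$. We prove the following (see Theorem \ref{main} and Example \ref{example}).

\begin{theorem}\label{intro2}
Let $M$ be as above, let $(E,\phi)$ be any flat pair of rank $r$, and let $\tau\in\RR$. The flow \eqref{flow} exists for all time. There are smooth endomorphisms $\Lambda_0,\ldots,\Lambda_r$ of $E$ with constant real eigenvalues such that every solution satisfies
\begin{equation}\label{asymptotics}
|v|_{h_t}\,\asymp\,\bigl|e^{\Lambda_r\log_rt}\cdots e^{\Lambda_1\log t}\,e^{\Lambda_0t}\,v\bigr|\qquad(t\to\infty)\,,
\end{equation}
uniformly in $v\in E$. Modulo isometries, the flow converges smoothly to the graded object of the Harder--Narasimhan--Jordan--H\"older filtration of the pair.

If $X=0$, the $\Lambda_j$ can be taken simultaneously diagonalizable. This is false in general, even for a Gauduchon metric on a special affine two--torus.
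\end{theorem}

Here $\asymp$ means equality up to a factor bounded above and below, and the norm on the right comes from any fixed metric. The theorem also gives the exact infimum of $\|\Phi_h\|_{L^p}$ for every pair (Corollary \ref{infimum}). We allow $\phi=0$, so the Hermitian--Einstein equation is included. Convergence to the graded object was proved for the harmonic flow on flat bundles by Zhang \cite{Zh21}; for the holomorphic non--K\"ahler flow see \cite{CLZZ}. The $\Lambda_j$ are not unique, and we do not know whether all $r+1$ factors can be needed when $r\geq3$.

The existence argument follows Uhlenbeck--Yau \cite{UY86} and Simpson \cite{Si88}. The idea of building an approximate solution from a finite--dimensional flow in the time variable $\log t$ is taken from \cite{HKKP2}, and the choice of weights by minimizing a norm from \cite{Ke78,HKKP1,IN}. What is new is the treatment of the drift. It produces a nilpotent operator $B$, and the $i$--th iterate of $B$ on the extension data must be given weight at most $-i-\frac12$. (A similar reweighting occurs for non--centered random walks on nilpotent groups \cite{BB}.) The resulting finite--dimensional flow again has a drift, so we work from the start with a class of flows which is closed under this reduction.

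\section{Preliminaries}

\subsection{Affine manifolds}

Throughout, $(M,D)$ is a compact connected affine manifold of dimension $n$, and $g$ is a Riemannian metric on it. The operator $L=\frac14\sum g^{ij}\del_i\del_j$, written in affine coordinates, is globally defined. The next lemma is proved by Gauduchon's argument; compare \cite[Section 6]{Lo09}.

\begin{lemma}
There is a unique smooth positive density $dV$ of total mass one such that $\int_ML\varphi\,dV=0$ for all smooth functions $\varphi$.
\end{lemma}

\begin{proof}
The operator $L$ has index zero and its kernel consists of the constants. So its image is the annihilator of a smooth density, unique up to scale. If this density changed sign, some positive function would lie in the image of $L$, contradicting the maximum principle. The strong maximum principle for the adjoint equation shows that the density has no zero.
\end{proof}

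We measure covectors with $\frac14g^{ij}$, and take all integrals and adjoints with respect to $dV$. Pointwise products and norms are written $\langle\,,\rangle$ and $|\cdot|$, and the $L^2$ ones $(\,,)$ and $\|\cdot\|$. Comparing symbols, we find a vector field $X$, the \emph{drift}, with
\[
\frac14\sum g^{ij}\del_j\eta_i\,=\,-d^*\eta+\eta(X)
\]
for all $1$--forms $\eta$. Thus $L=-d^*d+X$, and $\int_MX\varphi\,dV=0$ for all $\varphi$.

For a flat bundle $(E,\nabla)$ with metric $h$, write $\nabla=d_A+\psi$ with $d_A$ unitary and $\psi$ Hermitian. In a flat frame $\psi=-\frac12h^{-1}dh$, and hence
\begin{equation}\label{K}
K_h\,=\,-2\,d_A^*\psi+2\,\psi(X)\,.
\end{equation}
The \emph{degree} and \emph{slope} of $E$ are
\[
\deg E\,=\,\int_M\tr K_h\,dV\,=\,2\int_M\tr\psi(X)\,dV\,,\qquad\mu(E)\,=\,\frac{\deg E}{\rank E}\,.
\]
They do not depend on $h$, since a change of metric changes $\tr K_h$ by an element of the image of $L$. If $\pi_F$ is the orthogonal projection onto a flat subbundle $F$, then
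\begin{equation}\label{degree}
\deg F=2(\psi(X),\pi_F)\,,\qquad\deg(E/F)=2(\psi(X),\id-\pi_F)\,.
\end{equation}

Suppose that $M$ has a parallel volume form $\nu$ and that $g$ is Gauduchon. Then $dV=\omega_M^n/(\vol(M)\,\nu)$ in the notation of \cite{BLS}, and our degree is $n/\vol(M)$ times the degree $\deg_g$ used there.

\subsection{Systems}

Let $G\subset\GL(r,\CC)$ be a connected algebraic subgroup closed under adjoints, with Lie algebra $\g$, and let $G_c=G\cap\U(r)$. On $\g$ we use $\langle a,b\rangle=\tr(ab^*)$. Let $W$ be a finite--dimensional algebraic representation of $G$ with a $G_c$--invariant Hermitian product.

The \emph{base} will be either $M$ or a point. Over a point, connections, $L$, $X$ and integrals over the base are to be omitted from all formulas. Fix a principal $G_c$--bundle over the base. We write $E$, $\g$ and $W$ for the bundles associated with $\CC^r$, $\g$ and $W$, and $\G$ for the group of $G$--valued gauge transformations.

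\begin{definition}
A \emph{configuration} is a triple $z=(\nabla,w,N)$, consisting of a $G$--connection and sections of $W$ and $\g$. Over a point, every configuration is called a \emph{system}. Over $M$, a \emph{system} is a configuration such that $\nabla$ is flat, $\nabla w=0$, and $N$ is a constant Hermitian element of the center of $\g$.
\end{definition}

Configurations form an affine space, on which $f\in\G$ acts by $fz=(f\nabla f^{-1},fw,fNf^{-1})$. A section $s$ of $\g$ acts infinitesimally by
\[
s\cdot z\,=\,(\rho_zs,[s,N])\,,\qquad\text{where }\rho_zs:=(-\nabla s,sw)\,.
\]
Define a Hermitian section $Q(w)$ of $\g$ by requiring $\langle Q(w),s\rangle=\langle sw,w\rangle$ for Hermitian $s$, and set
\[
\Theta(z)=2\psi(X)+N+N^*\,,\qquad\Phi(z)=-2d_A^*\psi+Q(w)+\Theta(z)\,.
\]
The map $\Phi$ is equivariant for unitary gauge transformations.

Write an increment of $z$ as $\beta=(y,\kappa)$, where $y=(b,v)$ is the increment of $(\nabla,w)$ and $\kappa$ that of $N$. With $b_i$ the components of $b$ in an orthonormal frame, put
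\begin{gather*}
\ell_z(\beta)=\rho_z^*y+b(X)+\kappa\,,\qquad q(y)=\sum[b_i,b_i^*]+Q(v)\,,\\
P_zs=\ell_z(s\cdot z)=\rho_z^*\rho_zs-\nabla_Xs+[s,N]\,.
\end{gather*}
The operators $\ell_z$ and $P_z$ are complex linear, and $\langle q(y),s\rangle=\langle sy,y\rangle$ for Hermitian $s$.

\begin{lemma}
For every configuration $z$, every Hermitian section $s$ of $\g$, and $R\geq0$,
\begin{gather}
\Phi(z+\beta)=\Phi(z)+\ell_z(\beta)+\ell_z(\beta)^*+q(y)\,,\label{expand}\\
2\re\langle P_zs,s\rangle=-L|s|^2+2|\rho_zs|^2\,,\label{bochner}\\
\langle\Phi(e^{Rs}z)-\Phi(z),s\rangle=-R\,L|s|^2+2\int_0^R|e^{us}\rho_zs|^2\,du\,.\label{key}
\end{gather}
Moreover, $(\Theta(e^{us}z),\eta)$ is independent of $u$ if $\eta=s$, or if $\eta$ is constant, Hermitian and central.
\end{lemma}

\begin{proof}
Adding $b$ to $\nabla$ adds $\frac12(b-b^*)$ to $d_A$ and $\frac12(b+b^*)$ to $\psi$. Since $\nabla^*b=d_A^*b+\sum[\psi_i,b_i]$, expanding gives \eqref{expand}.

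The Hermitian part of $\nabla^*\nabla s$ is $d_A^*d_As+\sum[\psi_i,[\psi_i,s]]$. Also $|\nabla s|^2=|d_As|^2+|[\psi,s]|^2$, $2\langle\nabla_Xs,s\rangle=X|s|^2$ and $\langle[s,N],s\rangle=0$. These give \eqref{bochner}. Integrating along $e^{us}z$, and using $\rho_{e^{us}z}s=e^{us}\rho_zs$, we get \eqref{key}.

Finally, the derivative of $(\Theta(e^{us}z),\eta)$ is $2\re(-\nabla_Xs+[s,N],\eta)$, with $\nabla$ and $N$ taken from $e^{us}z$. In both cases this is the integral of $X$ applied to a function.
\end{proof}

\begin{lemma}\label{kernel}
Suppose that $\Phi(z)=0$, and let $\g_z=\{s\mid s\cdot z=0\}$. Then $P_z(s^*)=(P_zs)^*$ and $\ker P_z=\ker P_z^*=\g_z$. In particular $\g_z$ is closed under adjoints, and $P_z$ is invertible on $\g_z^\perp$.
\end{lemma}

\begin{proof}
For Hermitian $s$, unitary equivariance shows that the derivative of $\Phi$ along $\sqrt{-1}\,s\cdot z$ vanishes. By \eqref{expand} this means that $P_zs$ is Hermitian. So for $s=s_1+\sqrt{-1}\,s_2$ with $s_1,s_2$ Hermitian, \eqref{bochner} gives
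\[
\re(P_zs,s)=\|\rho_zs_1\|^2+\|\rho_zs_2\|^2\,.
\]
Thus $P_z+P_z^*\geq0$. If $P_zs=0$ or $P_z^*s=0$, it follows that $(P_z+P_z^*)s=0$, so the two kernels agree. In that case also $\rho_zs=0$, and therefore $[s,N]=P_zs=0$. The inclusion $\g_z\subset\ker P_z$ is clear, and the last assertion follows from ellipticity.
\end{proof}

In this situation the elements of $\g_z$ are $d_A$--parallel. Restriction to a fiber identifies the identity component $G_z$ of the stabilizer of $z$ with an algebraic subgroup of $G$ closed under adjoints. The operators $\ell_z$ and $P_z$ and the orthogonal projection onto $\g_z$ commute with the unitary elements of $G_z$. Being complex linear, they commute with all of $G_z$.

\subsection{Stability of systems}

A Hermitian section $\xi$ of $\g$ decomposes the fibers of $\g$ and $W$ into eigenspaces. The \emph{$\xi$--weights} of a vector are the eigenvalues for which it has a nonzero component.

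\begin{definition}
Let $z$ be a system. A Hermitian section $\xi$ of $\g$ is \emph{admissible} for $z$ if all $\xi$--weights of $\nabla\xi$ are negative and all those of $w$ and $N$ are nonpositive. For any Hermitian $\xi$, put $\lambda_z(\xi)=(\Theta(z),\xi)$. The system is \emph{semistable} if $\lambda_z(\xi)\geq0$ for all admissible $\xi$.
\end{definition}

\begin{lemma}\label{admissible}
Let $z$ be a system.
\begin{enumerate}
\item[(i)] A Hermitian $\xi\in W^{1,2}\cap L^\infty$ which is admissible almost everywhere is smooth and has constant eigenvalues. The admissible $\xi$ with $\|\xi\|\leq1$ form a compact set in $C^0$.
\item[(ii)] A section $\xi$ is admissible if and only if $z=z_\xi+\beta$, where $\xi\cdot z_\xi=0$ and $\beta$ has negative $\xi$--weights. In that case $z_\xi$ is a system for the centralizer $G^\xi$, and
\begin{equation}\label{weight}
\lambda_z(\xi)=(\Phi(z),\xi)+2\int_0^\infty\|e^{u\xi}\rho_z\xi\|^2\,du\,.
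\end{equation}
\item[(iii)] Let $\xi$ be admissible for $z$, and let $\eta$ commute with $\xi$ and be admissible for $z_\xi$. Then $\lambda_z(\eta)=\lambda_{z_\xi}(\eta)$. For small $\epsilon>0$, the section $\xi+\epsilon\eta$ is admissible for $z$, and $z_{\xi+\epsilon\eta}=(z_\xi)_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d\tr\xi^j=j\tr(\xi^{j-1}\nabla\xi)=0$, so the eigenvalues are constant. Since $\nabla\xi=d_A\xi-(\ad\xi)\psi$, with $d_A\xi$ and $\psi$ Hermitian, the condition on $\nabla\xi$ is equivalent to
\[
d_A\xi\,=\,|\ad\xi|\,\psi\,.
\]
The operator $|\ad\xi|$ is a fixed polynomial in $\ad\xi$, so $\xi$ is smooth by bootstrapping. The equation also gives a uniform Lipschitz bound when $\|\xi\|\leq1$. It is preserved under uniform limits, as are the conditions on $w$ and $N$.

(ii) If $\xi$ is admissible, let $\beta$ consist of the parts of negative weight of $2\psi$, $w$ and $N$. Then $\xi\cdot(z-\beta)=0$. The converse is immediate. The limit $z_\xi=\lim_{u\to\infty}e^{u\xi}z$ is again a system. For it $\xi$ is parallel, so $\xi$ reduces the structure group to $G^\xi$. By unitary equivariance $\Phi(z_\xi)$ commutes with $\xi$, so it is the same for $G$ and $G^\xi$. Now integrate \eqref{key}, let $R\to\infty$, and note that $(\Phi(z_\xi),\xi)=(\Theta(z_\xi),\xi)=\lambda_z(\xi)$.

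(iii) The difference $\Theta(z)-\Theta(z_\xi)$ has nonzero $\xi$--weights, so it is orthogonal to $\eta$. Both $\xi$ and $\eta$ fix $(z_\xi)_\eta$, and $z-(z_\xi)_\eta$ has negative $(\xi+\epsilon\eta)$--weights for small $\epsilon$.
\end{proof}

\section{The heat flow of a system}

Fix a system $z$. For a smooth path $f=f_t$ in $\G$, put
\[
\err(f)\,=\,\tfrac12\bigl(\dot ff^{-1}+(\dot ff^{-1})^*\bigr)+\Phi(fz)\,.
\]
We call $f$ a \emph{solution} if $\err(f)=0$, and an \emph{approximate solution} if $\sup|\err(f)|$ is integrable near $t=\infty$. Multiplying $f$ on the left by a unitary path conjugates $\err(f)$. So a solution can be \emph{normalized} to satisfy $\dot ff^{-1}=-\Phi(fz)$.

We write $f\sim f'$ if $f'f^{-1}$ and its inverse are uniformly bounded for large $t$. This relation is preserved by right multiplication with an arbitrary path.

\begin{lemma}\label{contract}
Let $f,f'$ be two paths, and write $f'=Ue^sf$ with $U$ unitary and $s$ Hermitian. Then
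\begin{equation}\label{distance}
(\del_t-2L)|s|^2\leq-4\int_0^1|e^{us}\rho_{fz}s|^2du+2\bigl(|\err f|+|\err f'|\bigr)|s|\,.
\end{equation}
Hence $\sup|s|$ is nonincreasing if $f$ and $f'$ are solutions, and $f\sim f'$ if they are approximate solutions. Along a solution, $\Phi=\Phi(fz)$ satisfies
\begin{equation}\label{speed}
(\del_t-2L)|\Phi|^2=-4|\rho_{fz}\Phi|^2\,,
\end{equation}
so it stays bounded.
\end{lemma}

\begin{proof}
We may take $U=1$. Pairing $\dot f'f'^{-1}=\del_t(e^s)e^{-s}+e^s\dot ff^{-1}e^{-s}$ with $s$ gives
\begin{equation}\label{pairing}
\tfrac12\del_t|s|^2=-\langle\Phi(e^sfz)-\Phi(fz),s\rangle+\langle\err f'-\err f,s\rangle\,.
\end{equation}
Now use \eqref{key} and the maximum principle. For a normalized solution, $\dot\Phi=-P_{fz}\Phi-(P_{fz}\Phi)^*$, so \eqref{speed} follows from \eqref{bochner}.
\end{proof}

\begin{lemma}\label{regularity}
Let the base be $M$, and let $f'=Ue^sf$ be a solution on $[t_0,T)$, where $T\leq\infty$. Suppose that $s$ is bounded, and that $fz$ and $\dot ff^{-1}$ are bounded in $C^\infty$. Then $s$ and $\dot s$ are bounded in $C^\infty$.

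Over either base, a solution with given initial value exists for all time.
\end{lemma}

\begin{proof}
Normalize $f'$, and let $d_A$, $\psi$, $w$ refer to $f'z$. Then $\dot\psi=d_A\Phi$. Flatness gives $d_A\psi=0$, $d_A^2=-\psi\wedge\psi$ and $d_Aw=-\psi w$. Let $\nabla^A$ be the full covariant derivative defined by $d_A$ and $D$. Commuting derivatives, as in \cite{Co88}, we obtain
\[
\begin{split}
(\del_t-2L)|\psi|^2\,\leq\,&-4|\nabla^A\psi|^2-4\sum|[\psi_i,\psi_j]|^2-4\sum|\psi_iw|^2\\
&+c\,|\psi|\bigl(|\psi|+|\nabla^A\psi|\bigr)\,\leq\,c_1|\psi|^2\,.
\end{split}
\]
The term with $c$ comes from derivatives of $g$.

Let $\nabla$ be the connection of $fz$. Since $s$ is bounded, $1+|\psi|$ and $1+|\nabla s|$ are comparable. So \eqref{distance} gives $(\del_t-2L)|s|^2\leq-c_2|\psi|^2+c_3$ with $c_2>0$. For large $c_4$, the function $\varphi=|\psi|^2+c_4|s|^2$ therefore satisfies $(\del_t-2L)\varphi\leq-\varphi+c_5$. Thus $\psi$ and $\nabla s$ are bounded.

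In local coordinates and frames, the equation $\err(f')=0$ expresses $(\del_t-2L)s$ as a smooth function of $s$, $fz$, their first spatial derivatives, and $\dot ff^{-1}$. Interior parabolic $L^p$ estimates, applied to the equation and its spatial derivatives, give the first assertion.

With $f=1$ the same equation gives short--time existence. By \eqref{speed}, $s$ grows at most linearly. So the solution extends past any finite time, by the first assertion over $M$ and trivially over a point.
\end{proof}

Let $\mathfrak c(z)$ be the space of constant Hermitian central elements which fix $z$.

\begin{proposition}\label{alternative}
Let $z$ be a semistable system, and let $f_t=U_te^{s_t}$ be a solution with $f_0=1$.
\begin{enumerate}
\item[(i)] If $s_t$ is bounded, then $\Phi$ has a zero in $\G z$. Over $M$, moreover, $s_t$ converges in $C^\infty$ and $\Phi(e^{s_\infty}z)=0$.
\item[(ii)] Otherwise there is a nonzero admissible $\xi\perp\mathfrak c(z)$ with $\lambda_z(\xi)=0$.
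\end{enumerate}
\end{proposition}

\begin{proof}
(i) Over a point, the flow is a semigroup of nonexpanding maps of the Hadamard manifold $G_c\backslash G$, and $o_t=G_cf_t$ is a bounded orbit. The function $o\mapsto\limsup_t\operatorname{dist}(o,o_t)^2$ is proper and strictly convex, and it does not increase along the flow. Its unique minimum point is therefore fixed.

Over $M$, integrating \eqref{speed} shows that $\|\rho\Phi\|\to0$ along a sequence of times. By Lemma \ref{regularity}, a subsequence of the $s_t$ converges to some $s_\infty$, and $z_1=e^{s_\infty}z$ satisfies $\rho_{z_1}\Phi(z_1)=0$. As $N$ is central, $\Phi(z_1)$ fixes $z_1$, so $e^{-t\Phi(z_1)}e^{s_\infty}$ is a solution. It is bounded by Lemma \ref{contract}, whence $\Phi(z_1)=0$. The distance from $f_t$ to this constant solution is nonincreasing, so $s_t\to s_\infty$.

(ii) Since $\Phi(f_tz)$ is bounded, \eqref{key} gives $L|s_t|^2\geq-c(1+|s_t|^2)$. The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} then gives $\sup|s_t|\leq c(1+\|s_t\|)$. So $\|s_t\|$ is unbounded. Let $j\xi_j$ be the value of $s_t$ at the first time when $\|s_t\|=j$. The $\xi_j$ are uniformly bounded and $\|\xi_j\|=1$. At that time $\frac d{dt}\|s_t\|^2\geq0$, so $(\Phi(e^{j\xi_j}z),\xi_j)\leq0$ by \eqref{pairing}. Thus \eqref{key} yields
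\[
2\int_0^j\|e^{u\xi_j}\rho_z\xi_j\|^2du\,\leq\,\|\Phi(z)\|\,.
\]
In particular the $\xi_j$ are bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere to some $\xi$ with $\|\xi\|=1$. By lower semicontinuity, $\int_0^\infty\|e^{u\xi}\rho_z\xi\|^2du<\infty$. So $\nabla\xi$ and $\xi w$ have negative $\xi$--weights almost everywhere.

Next let $I(z)=\|\psi\|^2+\frac12\|w\|^2$. Then
\[
\frac d{du}I(e^{u\xi_j}z)=\bigl((\Phi-\Theta)(e^{u\xi_j}z),\xi_j\bigr)=\bigl(\Phi(e^{u\xi_j}z),\xi_j\bigr)-\lambda_z(\xi_j)\,.
\]
The first term on the right is nondecreasing in $u$, hence nonpositive for $u\leq j$. Therefore
\begin{equation}\label{energy}
I(e^{j\xi_j}z)+j\lambda_z(\xi_j)\,\leq\,I(z)\,,
\end{equation}
and so $\lambda_z(\xi)\leq0$.

Over $M$, the element $N$ has weight zero. Over a point, put $N_j=e^{j\xi_j}Ne^{-j\xi_j}$. By \eqref{energy} we have $Q(e^{j\xi_j}w)=O(j)$, and as $\Phi$ is bounded, $N_j+N_j^*=O(j)$. The identity $|N_j+N_j^*|^2=2|N_j|^2+2\re\tr N^2$ gives $N_j=O(j)$. A positive $\xi$--weight of $N$ would make $N_j$ grow exponentially, so there is none. By Lemma \ref{admissible}(i), $\xi$ is admissible, and $\lambda_z(\xi)=0$ by semistability.

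Finally, let $\eta\in\mathfrak c(z)$. Both $\eta$ and $-\eta$ are admissible, so $\lambda_z(\eta)=0$. Hence
\[
\frac d{dt}(s_t,\eta)=-(\Phi(e^{s_t}z),\eta)=-(\Theta(e^{s_t}z),\eta)=-\lambda_z(\eta)=0\,,
\]
and $\xi\perp\eta$.
\end{proof}

\begin{corollary}\label{JH}
For a semistable system $z$, there are $k\in\G$ and a section $\zeta$ admissible for $kz$ such that $\Phi((kz)_\zeta)=0$.
\end{corollary}

\begin{proof}
We use descending induction on $\dim\mathfrak c(z)\leq r$. In case (i) of the proposition, take $\zeta=0$. In case (ii), Lemma \ref{admissible}(iii) shows that $z_\xi$ is a semistable system for $G^\xi$, and $\mathfrak c(z_\xi)\supset\mathfrak c(z)\oplus\RR\xi$. By induction there are $k$ and $\eta$ commuting with $\xi$ such that $\Phi((kz_\xi)_\eta)=0$. Since $(kz)_\xi=kz_\xi$, we can take $\zeta=\xi+\epsilon\eta$.
\end{proof}

\section{Reduction to finite dimensions}

We first attach to a semistable system $z$ a semistable system over a point.

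\begin{lemma}\label{normal}
There are $k\in\G$, a system $z_0$ with $\Phi(z_0)=0$, and a Hermitian $\zeta\in\g_{z_0}$ such that $kz=z_0+(y,\kappa)$, where $(y,\kappa)$ has negative $\zeta$--weights and
\[
B\,:=\,-2\,\ell_{z_0}(y,\kappa)\,\in\,\g_{z_0}\,.
\]
\end{lemma}

\begin{proof}
Corollary \ref{JH} gives $kz=z_0+\beta$ with all the properties but the last. Let $a<0$ be the largest weight for which the component of $\ell_{z_0}(\beta)$ has a nonzero part $\theta$ orthogonal to $\g_{z_0}$. By Lemma \ref{kernel} there is a section $s$ of weight $a$ with $P_{z_0}s=-\theta$. Replacing $k$ by $e^sk$ changes $\beta$ by $s\cdot z_0$ and by terms of weight less than $a$. This removes $\theta$. As $\ad\zeta$ has finitely many eigenvalues, the process ends.
\end{proof}

Write $G'=G_{z_0}$, $\g'=\g_{z_0}$ and $\ell=\ell_{z_0}$. The element $B$ has negative weights, so it is nilpotent. If $N$ is central, as it is over $M$, then $\kappa=0$.

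Let $W'$ be the span of the orbit $G'y$, with the $L^2$ product. It is finite--dimensional. Indeed, $d_A$--parallel transport identifies the representations of $G'$ on the different fibers, so the group algebra of $G'$ acts on increments through a finite--dimensional quotient. Let $Q'$ be the quadratic map of the representation $W'$. For $y'\in W'$, the element $Q'(y')$ is the orthogonal projection of $q(y')$ to $\g'$.

Put $y_i=B^iy/i!$ for $i\geq0$; only finitely many of these are nonzero. Consider the Hermitian $\xi\in\g'$ such that
\begin{equation}\label{constraint}
\text{all $\xi$--weights of $y_i$ are at most $-i-\tfrac12$, for every $i\geq0$.}
\end{equation}
They form a closed set, which contains large multiples of $\zeta$. Choose such a $\xi$ of least norm. Let $\bar y_i$ be the component of $y_i$ of weight exactly $-i-\frac12$, and put $w'=\sum\bar y_i$. We call
\[
z'\,=\,(w',\xi/2)
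\]
the \emph{reduced system} of $z$. It is a system for $(G',W')$ over a point. If $\xi=0$, then $y=0$ and $w'=0$.

\begin{lemma}\label{reduced}
\mbox{}
\begin{enumerate}
\item[(i)] The system $z'$ is semistable.
\item[(ii)] If $z$ is a system over a point whose component $N$ is Hermitian and nonzero, then $\rank G'<\rank G$.
\item[(iii)] If $N$ is central, and either $X=0$ or the base is a point, then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta$ be admissible for $z'$. The Hermitian element $\xi$ has no positive $\eta$--weights, hence no negative ones, so $[\xi,\eta]=0$. It follows that each $\bar y_i$ has nonpositive $\eta$--weights. Therefore $\xi+\epsilon\eta$ satisfies \eqref{constraint} for small $\epsilon>0$. By minimality, $\lambda_{z'}(\eta)=\langle\xi,\eta\rangle\geq0$.

(ii) Write $z_0=(w_0,N_0)$. If the ranks were equal, then $G'$ would contain a maximal torus of $G$ closed under adjoints. Its Lie algebra would contain $N_0$ and be orthogonal to $Q(w_0)$. Then $\Phi(z_0)=0$ would force $N_0+N_0^*=0$. But $N_0$ is a limit of conjugates of $N$, so it has a nonzero real eigenvalue.

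(iii) Here $B=-2\rho_{z_0}^*y$, which is orthogonal to $\g'$.
\end{proof}

We say that a path of matrices has \emph{polynomial growth} if both it and its inverse are bounded by a power of the parameter.

\begin{proposition}\label{lift}
Let $x(u)$ be a normalized solution for $z'$ of polynomial growth, and put
\[
\gamma_t\,=\,x(\log t)\,t^\xi\,e^{tB}\,\in\,G'\,.
\]
Then $\gamma_t$ has polynomial growth, and $\gamma_ty\to0$. There are Hermitian sections $\sigma_t$, with $\sigma_t\to0$ and $\dot\sigma_t\to0$ in $C^\infty$, such that $e^{\sigma_t}\gamma_tk$ is an approximate solution for $z$.
\end{proposition}

\begin{proof}
Write $O^*(t^{-a})$ for a quantity which is $O(t^{-a}(\log t)^c)$, for some $c$, in each $C^j$ norm. Abbreviate $x=x(\log t)$, and put $\delta_t=x\,t^\xi$ and $y(t)=\gamma_ty$. By \eqref{constraint},
\[
y(t)\,=\,x\sum_it^i\,t^\xi y_i\,=\,t^{-1/2}\,x\,(w'+e_t)\,,
\]
where $e_t$ is a finite sum of fixed vectors multiplied by negative powers of $t$. The logarithmic derivative of $x(u)$ is bounded, by \eqref{speed}. So for some $\epsilon\in(0,\frac12]$,
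\begin{gather*}
y(t)=O^*(t^{-1/2})\,,\qquad\dot y(t)=O^*(t^{-3/2})\,,\\
Q'(y(t))=t^{-1}Q'(xw')+O^*(t^{-1-\epsilon})\,.
\end{gather*}
Furthermore,
\begin{equation}\label{delta}
\dot\delta\delta^{-1}\,=\,t^{-1}\bigl(-\Phi(xz')+x\xi x^{-1}\bigr)\,=\,O^*(t^{-1})\,,
\end{equation}
and the Hermitian part of this is $-t^{-1}Q'(xw')$.

For $y'\in W'$, put $\iota(y')=(y',-\ell(y',0))$. The map $\iota$ is linear and $G'$--equivariant, $\ell\circ\iota=0$, and
\begin{equation}\label{split}
kz\,=\,z_0+\iota(y)+(0,-B/2)\,.
\end{equation}
By Lemma \ref{kernel}, there is a unique Hermitian $\sigma(y')\perp\g'$ with
\[
2P_{z_0}\sigma(y')\,=\,Q'(y')-q(y')\,.
\]
It is a quadratic function of $y'$ on the finite--dimensional space $W'$. Hence $e^{\sigma(y')}(z_0+\iota(y'))=z_0+\iota(y')+\sigma(y')\cdot z_0+O(|y'|^3)$, and \eqref{expand} gives
\[
\Phi\bigl(e^{\sigma(y')}(z_0+\iota(y'))\bigr)\,=\,Q'(y')+O(|y'|^3)\qquad\text{as }y'\to0\,.
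\]

Set $\sigma_t=\sigma(y(t))$, so that $\sigma_t=O^*(t^{-1})$ and $\dot\sigma_t=O^*(t^{-2})$. Let $f=e^{\sigma_t}\gamma_tk$ and $B_t=e^{\sigma_t}\gamma_tB\gamma_t^{-1}e^{-\sigma_t}$. By \eqref{split},
\begin{align*}
\Phi(fz)&\,=\,Q'(y(t))-\tfrac12(B_t+B_t^*)+O^*(t^{-3/2})\,,\\
\dot ff^{-1}&\,=\,\dot\delta\delta^{-1}+B_t+O^*(t^{-2})\,.
\end{align*}
The terms involving $B_t$ cancel exactly in $\err(f)$. What remains is $O^*(t^{-1-\epsilon})$, which is integrable.
\end{proof}

The reduction can now be iterated.

\begin{proposition}\label{iterate}
Let $z'=(w',\xi/2)$ be the reduced system of a semistable system, and suppose that $\rank G'\leq l$. The normalized solution $x(u)$ for $z'$ with $x(0)=1$ has polynomial growth, and
\[
x(u)\,e^{u\xi}\,\sim\,e^{\Lambda_l\log_{l-1}u}\cdots e^{\Lambda_2\log u}\,e^{\Lambda_1u}\,.
\]
Here the $\Lambda_j$ have real eigenvalues and lie in the unital associative algebra generated by $\g'$. If $B=0$, they can be taken simultaneously diagonalizable.
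\end{proposition}

\begin{proof}
We use induction on $l$. If $\xi=0$, which is the case when $l=0$, then $x=1$ and there is nothing to prove.

Otherwise, apply the reduction to $z'$ itself. Denote the resulting data by $k'$, $(w_0,N_0)$, $(y',\kappa)$, $\ell'$, $B'$, $\xi'$ and $G''$. By Lemma \ref{reduced}(ii), $\rank G''<l$. So the induction hypothesis applies to the normalized solution $x_1$ of the new reduced system. Proposition \ref{lift} and Lemma \ref{contract} give
\[
x(u)\,\sim\,\gamma_uk'\,,\qquad\gamma_u=x_1(\log u)\,u^{\xi'}e^{uB'}\in G''\,.
\]
In particular $x$ has polynomial growth.

We have $k'\xi k'^{-1}=2(N_0+\kappa)$, and $G''$ commutes with $N_0$. We claim that $\gamma_u\kappa\gamma_u^{-1}\to0$. Write $\kappa=\kappa_1-B'/2$ with $\kappa_1=-\ell'(y',0)$. Then $\gamma_u\kappa_1\gamma_u^{-1}=-\ell'(\gamma_uy',0)\to0$. Let $p$ be the minimal polynomial of $\xi/2$. It has simple roots and $p(N_0)=0$, so the matrix $p'(N_0)$ is invertible, with inverse a polynomial in $N_0$. Expand the equation $p(N_0+\kappa)=0$. Its part linear in $\kappa$ is $-\frac12p'(N_0)B'$ plus terms linear in $\kappa_1$. Solving for $B'$, we express $\kappa$ as a combination of words in $N_0,\kappa_1$ containing $\kappa_1$ and of words in $N_0,\kappa$ containing $\kappa$ at least twice. Substitute this expression into itself repeatedly. A word with $r$ factors of negative weight vanishes, so eventually only words of the first kind are left. This proves the claim.

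Let $p_a$ be the Lagrange interpolation polynomials for the roots $a$ of $p$, and set $S=\sum_ap_a(N_0)\,p_a(N_0+\kappa)$. Then $S$ is unipotent and $S(N_0+\kappa)=N_0S$. By the claim, $\gamma_uS\gamma_u^{-1}\to1$. Therefore
\[
\begin{split}
x(u)e^{u\xi}\,&\sim\,\gamma_uS^{-1}e^{2uN_0}Sk'\,\sim\,\gamma_ue^{2uN_0}Sk'\\
&=\,x_1(\log u)\,e^{\xi'\log u}\,e^{u(B'+2N_0)}\,Sk'\,.
\end{split}
\]
The matrix $B'+2N_0$ has real eigenvalues, because $B'$ is nilpotent and commutes with $N_0$. Apply the induction hypothesis to the first two factors, and move the constant $Sk'$ to the left by conjugating the exponents. This gives the required form.

If $B=0$, then $\xi w'=-\frac12w'$. So $Q'(\gamma w')$ commutes with $\xi$ whenever $\gamma\in G'$ does, and $x(u)$ stays in the centralizer of $\xi$. Run the above argument with this centralizer in place of $G'$. Then $\kappa=0$ and $S=1$, and $B'=0$ by Lemma \ref{reduced}(iii). Thus $\Lambda_1=\xi$. The other $\Lambda_j$ commute with it, and they are simultaneously diagonalizable by induction.
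\end{proof}

We finally drop the assumption of semistability.

\begin{theorem}\label{systems}
Let $z$ be any system over $M$. There is an admissible $\xi_0$ such that $\hat z=z_{\xi_0}+(0,\xi_0/2)$ is a semistable system for $G^{\xi_0}$. Fix any such $\xi_0$, and let $z_0$ be obtained from $\hat z$ by Lemma \ref{normal}. Then there are smooth endomorphisms $\Lambda_0,\ldots,\Lambda_r$ of $E$ with constant real eigenvalues, simultaneously diagonalizable if $X=0$, such that every solution $f_t$ for $z$ has the following properties.
\begin{enumerate}
\item[(i)] $f_t\sim e^{\Lambda_r\log_rt}\cdots e^{\Lambda_0t}$, and $f_te^{-t\xi_0}$ has polynomial growth.
\item[(ii)] There is a unitary path $U_t$ such that $U_t^{-1}f_tz$ converges in $C^\infty$ to $z_\infty=z_0-(0,\xi_0/2)$. Here $\Phi(z_\infty)=-\xi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{admissible}(i), the function $\lambda_z(\xi)+\frac12\|\xi\|^2$ attains a minimum on the admissible sections, say at $\xi_0$. If $\eta$ commutes with $\xi_0$ and is admissible for $\hat z$, comparison with $\xi_0+\epsilon\eta$ gives $\lambda_{\hat z}(\eta)=\lambda_z(\eta)+(\xi_0,\eta)\geq0$. So $\hat z$ is semistable.

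Propositions \ref{lift} and \ref{iterate} give an approximate solution $\hat f_t=e^{\sigma_t}\gamma_tk$ for $\hat z$, commuting with $\xi_0$. Put $\tilde f_t=\hat f_te^{t\xi_0}$ and $\beta=z-z_{\xi_0}$. Then
\[
\tilde f_tz\,=\,\hat f_t\hat z-(0,\xi_0/2)+\hat f_te^{t\xi_0}\beta\,.
\]
The last term decays exponentially in $C^\infty$, because $\beta$ has negative weights and $\hat f_t$ has polynomial growth together with its spatial derivatives. Since $\kappa=0$, we have $\hat f_t\hat z\to z_0$, and so $\tilde f_tz\to z_\infty$. The logarithmic derivative of $\tilde f$ is that of $\hat f$ plus $\xi_0$. Hence $\tilde f$ is an approximate solution for $z$, and
\[
f_t\,\sim\,\gamma_tk\,e^{t\xi_0}\,=\,x(\log t)\,e^{\xi\log t}\,e^{t(B+\xi_0)}\,k\,.
\]
The algebra generated by $\g'$ consists of endomorphisms of $E$ which are parallel for the unitary connection of $z_0$, and $\rank G'\leq r$. Apply Proposition \ref{iterate} and conjugate by $k$. This proves (i), with $\Lambda_0=k^{-1}(B+\xi_0)k$. If $X=0$, then $B=0$ by Lemma \ref{reduced}(iii), which gives the assertion on diagonalizability.

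For (ii), write $f_t=U_te^{s_t}\tilde f_t$, with $s_t$ bounded. The logarithmic derivative of $\tilde f$ is bounded in $C^\infty$, by \eqref{delta} and because $\gamma_tB\gamma_t^{-1}=-2\ell(\gamma_ty,0)\to0$. So Lemma \ref{regularity} bounds $s_t$ and $\dot s_t$ in $C^\infty$. Integrating \eqref{distance} gives
\[
\int^\infty\|\rho_{\tilde f_tz}\,s_t\|^2\,dt\,<\,\infty\,.
\]
The integrand has bounded derivative, so it tends to zero. Thus every limit point $s$ of $s_t$ satisfies $\rho_{z_\infty}s=0$, that is, $e^sz_\infty=z_\infty$. It follows that $e^{s_t}\tilde f_tz\to z_\infty$.
\end{proof}

\section{The vortex equation}

\begin{definition}
A \emph{flat pair} $(E,\phi)$ is a flat complex vector bundle over $M$ together with a flat section, possibly zero. Let $\alpha\in\RR$.
\begin{enumerate}
\item[(i)] The pair is \emph{$\alpha$--stable} if $\mu(F)<\alpha$ for all flat subbundles $F\neq0$, and $\mu(E/F)>\alpha$ for all flat subbundles $F\neq E$ containing $\phi$. It is \emph{$\alpha$--semistable} if the corresponding weak inequalities hold.
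\item[(ii)] The pair is \emph{$\alpha$--polystable} if $E=E'\oplus E''$ as flat bundles, where $\phi$ lies in $E'$, the pair $(E',\phi)$ is $\alpha$--stable, and $E''$ is a direct sum of stable flat bundles of slope $\alpha$. Either summand may be zero.
\end{enumerate}
\end{definition}

As usual, a flat bundle is stable if its proper nonzero flat subbundles have smaller slope. In the special Gauduchon case, the inequality $\mu(F)<\tau/2$ reads $\mu_g(F)<\widehat\tau/n$ in the notation of \cite{BLS}. The arXiv version of that paper prints the factor $1/n$ only in the definition of polystability; by \eqref{weight} it belongs in the definition of stability as well.

Fix a metric on $E$, and consider the system
\[
z=\bigl(\nabla,\ \phi/\sqrt2,\ -\tfrac\tau4\id_E\bigr)\qquad\text{for }G=\GL(r,\CC),\ W=\CC^r\,.
\]
For $f\in\G$, let $h$ be the metric with $|v|_h=|fv|$. By \eqref{K}, $\Phi(fz)=f\Phi_hf^{-1}$. So zeros of $\Phi$ in $\G z$ correspond to solutions of \eqref{vortex}, and solutions $f_t$ correspond to solutions of \eqref{flow}.

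A \emph{weighted filtration} of $(E,\phi)$ consists of flat subbundles $0=F_0\subsetneq\cdots\subsetneq F_m=E$ and real numbers $a_1<\cdots<a_m$, such that $\phi$ lies in $\sum_{a_i\leq0}F_i$. Its \emph{graded pair} is $\bigoplus(E_i,\phi_i)$. Here $E_i=F_i/F_{i-1}$, and $\phi_i$ is the image of $\phi$ if $a_i=0$ and zero otherwise. The admissible sections for $z$ are exactly the $\xi=\sum a_i(\pi_{F_i}-\pi_{F_{i-1}})$, and $z_\xi$ represents the graded pair.

Put $d(F)=\deg F-\frac\tau2\rank F$ and $F(a)=\sum_{a_i\leq a}F_i$. By \eqref{degree},
\begin{equation}\label{slopes}
\lambda_z(\xi)=\sum_ia_i\,d(E_i)=-\int_{-\infty}^0d(F(a))\,da+\int_0^\infty d(E/F(a))\,da\,.
\end{equation}
The sections $-\pi_F$, and $\id-\pi_F$ when $F$ contains $\phi$, are admissible. So $z$ is semistable if and only if the pair is $\frac\tau2$--semistable.

\begin{theorem}\label{correspondence}
The pair $(E,\phi)$ admits a solution of \eqref{vortex} if and only if it is $\frac\tau2$--polystable. In that case any two solutions differ by an automorphism of the pair, and every solution of \eqref{flow} converges in $C^\infty$ to one of them.
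\end{theorem}

\begin{proof}
If the pair is $\frac\tau2$--stable, then \eqref{slopes} gives $\lambda_z(\xi)>0$ for all nonzero admissible $\xi$. If $\phi=0$ and $E$ is stable of slope $\frac\tau2$, then $\lambda_z(\xi)>0$ unless $\xi\in\RR\id=\mathfrak c(z)$. In both cases alternative (ii) of Proposition \ref{alternative} is impossible, so a solution exists. Taking direct sums settles the polystable case.

Conversely, suppose that $\Phi(z)=0$. Decompose $E$ orthogonally into as many nonzero flat subbundles as possible, with $\phi$ lying in one of them. The equation holds on each summand, and those on which the section is zero have slope $\frac\tau2$. By \eqref{weight}, on each summand $\lambda(\xi)\geq0$ for admissible $\xi$, with equality only if $\nabla\xi=0$ and $\xi\phi=0$. Apply this to $-\pi_F$ and $\id-\pi_F$. If a summand were not stable (as a pair, when it carries $\phi\neq0$), it would split further. So the pair is polystable.

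If $\Phi(z)=\Phi(e^sz)=0$ with $s$ Hermitian, integrating \eqref{key} gives $\rho_zs=0$. So $e^s$ is an automorphism of the pair. Finally, when \eqref{vortex} is solvable, every solution of the flow is bounded by Lemma \ref{contract}, and it converges by Proposition \ref{alternative}(i).
\end{proof}

A weighted filtration is a \emph{Harder--Narasimhan filtration} if each $(E_i,\phi_i)$ is $(\frac\tau2-a_i)$--semistable. In particular, $\mu(E_i)=\frac\tau2-a_i$ whenever $a_i\neq0$. A \emph{graded object} of $(E,\phi)$ is obtained from $\bigoplus(E_i,\phi_i)$ by replacing each summand with the graded pair of a Jordan--H\"older filtration, by which we mean a weighted filtration whose graded pair is $(\frac\tau2-a_i)$--polystable.

\begin{theorem}\label{main}
Let $(E,\phi)$ be a flat pair of rank $r$ on a compact connected affine manifold with any Riemannian metric, and let $\tau\in\RR$. The pair has a unique Harder--Narasimhan filtration, and the flow \eqref{flow} exists for all time from any initial metric. Moreover:
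\begin{enumerate}
\item[(i)] There are smooth endomorphisms $\Lambda_0,\ldots,\Lambda_r$ of $E$ with constant real eigenvalues such that \eqref{asymptotics} holds for every solution $h_t$. If $X=0$, they can be taken simultaneously diagonalizable.
\item[(ii)] There is a graded object $(E_\infty,\nabla_\infty,\phi_\infty)$ with a metric $h_\infty$, satisfying $\Phi_{h_\infty}=-a_i\id$ on its $i$--th summand, with the following property. For every solution there are isometries $(E,h_t)\to(E_\infty,h_\infty)$ under which $(\nabla,\phi)$ converges in $C^\infty$ to $(\nabla_\infty,\phi_\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Long--time existence is Lemma \ref{regularity}. An admissible $\xi_0$ makes the system $\hat z$ of Theorem \ref{systems} semistable exactly when its weighted filtration is a Harder--Narasimhan filtration. So such a filtration exists. Theorem \ref{systems}(i) gives (i). It also shows that $\frac1t\log|v|_{h_t}\to a_i$ for $v\in F_i\setminus F_{i-1}$, which proves uniqueness of the filtration.

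The system $z_0=(k\hat z)_\zeta$ is obtained by taking the graded pair of a weighted filtration of each $(E_i,\phi_i)$. Since $\Phi(z_0)=0$, these graded pairs are $(\frac\tau2-a_i)$--polystable by Theorem \ref{correspondence}. So (ii) follows from Theorem \ref{systems}(ii).
\end{proof}

We deduce an analogue of the Atiyah--Bott formula \cite{AB83}.

\begin{corollary}\label{infimum}
Let $a_i$ and $E_i$ come from the Harder--Narasimhan filtration. For $1\leq p\leq\infty$,
\[
\inf_h\|\Phi_h\|_{L^p}\,=\,\Bigl(\sum_ia_i^2\rank E_i\Bigr)^{1/2}\,.
\]
In particular, the infimum is zero if and only if the pair is $\frac\tau2$--semistable.
\end{corollary}

\begin{proof}
Theorem \ref{main}(ii) gives the upper bound. Given $h$, use it as the fixed metric, and let $\xi$ be the admissible section defined by the filtration. Then $|\xi|^2=\sum a_i^2\rank E_i$ at every point, and $\lambda_z(\xi)=-|\xi|^2$ by \eqref{slopes}. So \eqref{weight} gives $\|\Phi_h\|_{L^1}\geq|\xi|$.
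\end{proof}

The following example completes the proof of Theorem \ref{intro2}.

\begin{example}\label{example}
Let $M=\RR^2/\ZZ^2$, with coordinates $(\theta_1,\theta_2)$ and the affine structure for which $(\theta_1+\frac12\theta_2^2,\theta_2)$ are affine coordinates. The form $d\theta_1\wedge d\theta_2$ is parallel, so $M$ is special. For $g=\frac14(d\theta_1^2+d\theta_2^2)$ we have
\[
L=\del_{\theta_1}^2+\del_{\theta_2}^2-\del_{\theta_1}\,,\qquad dV=d\theta_1\,d\theta_2\,,\qquad X=-\del_{\theta_1}\,,
\]
and $g$ is Gauduchon. Take $E=M\times\CC^2$ with $\nabla=d+J\,d\theta_1$, where $Je_1=0$ and $Je_2=e_1$. Let $\phi=\sqrt2\,e_1$ and $\tau=0$.

For positive numbers $a,b$, let $f_t=\diag(a^{-1/2},b^{1/2})\,e^{2tJ}$. Then $f_tJf_t^{-1}=(ab)^{-1/2}J$, and \eqref{expand} gives
\[
\Phi(f_tz)\,=\,\frac1{ab}\diag(1,-1)-\frac{J+J^*}{\sqrt{ab}}+\frac1a\diag(1,0)\,.
\]
So $f_t$ is a solution if $a$ and $b$ evolve by
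\[
\dot a=2+2/b\,,\qquad\dot b=2/a\,.
\]
With $a(0)=b(0)=1$ we get $2t+1\leq a\leq4t+1$, and hence $b\asymp\log t$. Thus \eqref{asymptotics} holds with
\[
\Lambda_0=2J\,,\qquad\Lambda_1=\diag(-\tfrac12,0)\,,\qquad\Lambda_2=\diag(0,\tfrac12)\,.
\]
In any fiber,
\[
|e_1|^2_{h_t}\asymp t^{-1}\,,\qquad|v|^2_{h_t}\asymp t\ \text{ for each }v\notin\CC e_1\,,\qquad\det h_t\asymp t^{-1}\log t\,.
\]
If $h_t$ were comparable to metrics diagonal in a fixed basis $v_1,v_2$, then $\det h_t\asymp|v_1|_{h_t}^2|v_2|_{h_t}^2$ would be bounded below. So no diagonal asymptotics exist. The determinant also shows that the last factor in \eqref{asymptotics} cannot be omitted when $r=2$.
\end{example}

\end{document}
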